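\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Quot{{\rm Quot}}
\def\calF{{\mathcal F}}
\def\bbR{{\mathbb R}}

\begin{document}

\title[Infinite products and generalized Krull domains]
{Infinite products and power series over generalized Krull domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering a question of Jarden, Paran and Temkin proved that $R[[X]]$
is not a generalized Krull domain when $R$ is a complete non-discrete
real valuation ring. We give a short proof which uses one explicit
infinite product and does not need completeness. The same method shows,
for any domain $R$, that $R[[X]]$ is a locally finite intersection of
valuation rings, of any ranks, only if $R$ is a Krull domain.
\end{abstract}
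\maketitle

\section{Introduction}

Let $A$ be an integral domain, and let $\calF$ be a family of
valuations of $\Quot(A)$, with valuation rings $A_v$. Consider the
following conditions.

\smallskip
(a) Each $A_v$ is a localization of $A$ at a prime ideal.

(b) $A=\bigcap_{v\in\calF}A_v$.

(c) A non-zero element of $A$ has positive value at only finitely many
$v\in\calF$.
\smallskip

One calls $A$ a {\bf Krull domain} if these conditions hold for some
family of discrete rank-1 valuations, and a {\bf generalized Krull
domain} if they hold for some family of real (that is, rank-1)
valuations. The larger class is of interest in Field Arithmetic because
of a theorem of Weissauer: its members of dimension at least 2 have
Hilbertian quotient fields \cite[Theorem 15.4.6]{FJ}.

The Krull property passes from $R$ to $R[[X]]$
\cite[Theorem 12.4(iii)]{Mat}, and Jarden asked whether the generalized
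Krull property does too \cite[Problem 15.5.9(a)]{FJ}. Paran and Temkin
showed that it does not. They proved that if $R$ is a complete
non-discrete real valuation ring, then $R[[X]]$ is not a generalized
Krull domain \cite[Theorem 2.8]{PT1}. The journal version \cite{PT2}
extends this to every generalized Krull domain $R$ which is not a Krull
domain, and Giau, Kang and Toan \cite{GKT} removed the assumption that
$R$ is a generalized Krull domain.\footnote{We know \cite{PT2} only from
its abstract, and we quote \cite{GKT} from memory. Our comparison of
proofs is therefore with \cite{PT1}. No result of these three papers is
used in our proofs.}

In this note we give a short proof of the Paran--Temkin theorem
(Theorem \ref{mainth}). We keep their plan, which is to contradict (c)
by means of a series with infinitely many coprime polynomial factors.
They start from a series and extract its factors. This takes the
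multiplicativity of the Gauss valuation on $R[[X]]$, Weierstrass
preparation, and division by linear factors over an algebraic closure.
A further argument deals with the valuations that are non-trivial
on $R$.

We start instead from the factors $u_n=1-c_nX^n$, where $c_n\notin R$,
and multiply them. Each $u_n$ has positive value at some member of
$\calF$, because $1/u_n\notin R[[X]]$. No member of $\calF$ serves two
of the factors, because any two have an $R[[X]]$-linear combination
which is a unit. None of the steps listed above is then needed. Nor do
we use completeness, condition (a), or the rank of the valuations in
$\calF$.

Such products are not new. Constructing functions on a non-archimedean
disc from their zeros is classical \cite{Laz}, and Kang and Park
\cite{KP} used infinite products to study power series over valuation
rings. The closely related product $c\prod_i(1-(X/a_i)^{N_i})$ occurs in
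work of Wang on coherence; see \cite[\S5]{AJW}. Our contribution is the
observation that a product of this kind violates (c) for purely formal
reasons.

As a consequence, the argument applies well beyond valuation rings. In
Section \ref{gensec} we show that for any domain $R$, conditions (b) and
(c) for $R[[X]]$ already force $R$ to be a Krull domain (Theorem
\ref{genth}). This contains the results of \cite{PT2} and \cite{GKT}
stated above. The proof of Theorem \ref{mainth} does not depend on that
section.

\section{Power series over a real valuation ring}

Let $w$ be a real valuation of a field $K$ which is not discrete, so
that $w(K^\times)$ is dense in $\bbR$. We do not assume that $K$ is
complete. Let $R$ be the valuation ring of $w$, and let $D=R[[X]]$. We
regard $F=\Quot(D)$ as a subfield of $K((X))$; it contains $K[X]$.

Choose $0\ne t\in R$ with $w(t)\ge1$, and for each $n\ge1$ choose
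$c_n\in K$ with
$$-2^{-n}<w(c_n)<-2^{-n-1}.$$
Thus $w(c_1)<w(c_2)<\dots<0$. Set
$$u_n=1-c_nX^n,\qquad f=t\prod_{n=1}^\infty u_n.$$
The product converges $X$-adically in $K[[X]]$, since
$u_n\equiv1\pmod{X^n}$. Its constant term is $t$, so $f\neq0$.

\begin{remark}
The following picture motivates the construction, but plays no part in
the proof. If $K$ is complete, then $D$ is the ring of analytic
functions bounded by $1$ on the open unit disc \cite[Remark 2.1]{PT1}.
The zeros of $u_n$ lie on the circle $w(X)=-w(c_n)/n$. These circles are
disjoint and tend to the boundary of the disc. The convergence of
$\sum w(c_n)$ is the analogue of the Blaschke condition, and it keeps
the product bounded.
\end{remark}

\begin{lemma}\label{prodlem}
The elements $f$ and $u_n$ have the following properties.

{\rm (i)} $f\in D$, and $f/u_n\in D$ for every $n$.

{\rm (ii)} $1/u_n\notin D$ for every $n$.

{\rm (iii)} If $m<n$, then $u_n-yu_m$ is a unit of $D$ for some
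$y\in D$.
\end{lemma}

\begin{proof}
(i) Each coefficient of $f$, and of $f/u_n=t\prod_{i\ne n}u_i$, is a
finite sum of terms $\pm t\prod_{i\in S}c_i$, where $S$ is a finite set
of indices. Such a term has valuation at least
$1-\sum_{i\ge1}2^{-i}=0$, so it lies in $R$.

(ii) We have $1/u_n=1+c_nX^n+c_n^2X^{2n}+\cdots$, and $c_n\notin R$.

(iii) Let $y=(c_n/c_m)X^{n-m}$. Since $w(c_n)>w(c_m)$, we have
$y\in XD$. Hence $u_n-yu_m=1-y$ is a unit of $D$.
\end{proof}

\begin{theorem}\label{mainth}
No family of valuations of $F$ satisfies {\rm (b)} and {\rm (c)} for
$D$. In particular, $R[[X]]$ is not a generalized Krull domain.
\end{theorem}

\begin{proof}
Let $\calF$ satisfy (b). Then each $v\in\calF$ is non-negative on $D$
and vanishes on the units of $D$. We apply the three parts of Lemma
\ref{prodlem}.

By (ii) and (b), for each $n$ there is $v_n\in\calF$ with
$v_n(1/u_n)<0$, that is, $v_n(u_n)>0$. By (i),
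$$v_n(f)=v_n(u_n)+v_n(f/u_n)>0.$$
The $v_n$ are distinct: if $v_m=v_n$ with $m<n$, then this valuation is
positive on both $u_m$ and $u_n$, and hence on the unit $u_n-yu_m$ of
(iii), which is impossible. So (c) fails for $f$.
\end{proof}

\section{Power series over an arbitrary domain}\label{gensec}

Now let $R$ be any integral domain, with quotient field $K$. As before,
let $D=R[[X]]$ and $F=\Quot(D)\subseteq K((X))$.

Recall that $R$ is {\bf completely integrally closed} if there are no
$0\ne t\in R$ and $c\in K\setminus R$ with $tc^n\in R$ for all $n\ge1$.
A non-zero ideal of $R$ is {\bf divisorial} if it is an intersection of
fractional ideals $aR$ with $a\in K^\times$. We use the following
standard criterion \cite[Ch.~VII, \S1, no.~3, Theorem 2]{Bou}: $R$ is a
Krull domain if and only if it is completely integrally closed and its
divisorial ideals satisfy the ascending chain condition. (Fields count
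as Krull domains.)

\begin{lemma}\label{seqlem}
If $R$ is not a Krull domain, then there are $0\ne t\in R$ and
$c_1,c_2,\ldots\in K\setminus R$ such that $t\prod_{i\in S}c_i\in R$ for
every finite set $S$ of indices.
\end{lemma}

\begin{proof}
If $R$ is not completely integrally closed, take $t$ and $c$ as in the
definition, and let $c_n=c$ for all $n$.

Otherwise, $R$ has a chain $I_1\subsetneq I_2\subsetneq\cdots$ of
divisorial ideals. Pick $b_n\in I_{n+1}\setminus I_n$. As $I_n$ is
divisorial, there is $a_n\in K^\times$ with $I_n\subseteq a_nR$ and
$b_n\notin a_nR$. Then $c_n=b_n/a_n$ is not in $R$, and
$c_nI_n\subseteq b_nR\subseteq I_{n+1}$. Take $0\ne t\in I_1$. Since
$I_{n+1}$ contains both $I_n$ and $c_nI_n$, induction on $n$ gives
$t\prod_{i\in S}c_i\in I_{n+1}\subseteq R$ for all
$S\subseteq\{1,\dots,n\}$.
\end{proof}

The quotients $c_n/c_m$ need no longer lie in $R$. We make up for this
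by choosing the exponents of $X$ one at a time.

\begin{theorem}\label{genth}
For an integral domain $R$, the following are equivalent.

{\rm (1)} $R$ is a Krull domain.

{\rm (2)} $R[[X]]$ is a Krull domain.

{\rm (3)} $R[[X]]$ is a generalized Krull domain.

{\rm (4)} Some family of valuations of $F$, of arbitrary ranks,
satisfies {\rm (b)} and {\rm (c)} for $R[[X]]$.
\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) is \cite[Theorem 12.4(iii)]{Mat},
and (2)$\Rightarrow$(3)$\Rightarrow$(4) hold by definition. Suppose that
$\calF$ is a family as in (4) and that $R$ is not a Krull domain. Take
$t,c_1,c_2,\ldots$ as in Lemma \ref{seqlem}.

Given $v\in\calF$ and $c\in K$, at most one $e\ge1$ satisfies
$v(1-cX^e)>0$. Indeed, if $d<e$ were two such exponents, then $v$ would
be positive on
$$(1-cX^e)-X^{e-d}(1-cX^d)=1-X^{e-d},$$
which is a unit of $D$.

We define $u_n\in K[X]$ and $v_n\in\calF$ recursively. Given
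$v_1,\dots,v_{n-1}$, the preceding paragraph lets us choose $e_n\ge n$
such that $u_n=1-c_nX^{e_n}$ satisfies $v_i(u_n)\le0$ for all $i<n$.
Since $1/u_n=1+c_nX^{e_n}+\cdots\notin D$, condition (b) gives
$v_n\in\calF$ with $v_n(u_n)>0$. In particular, $v_n$ differs from
$v_1,\dots,v_{n-1}$.

As $e_n\ge n$, the product $f=t\prod_{n\geq 1}u_n$ converges in
$K[[X]]$, and its constant term is $t\ne0$. The coefficients of $f$ and
of $f/u_n$ are finite sums of terms $\pm t\prod_{i\in S}c_i\in R$. Hence
$f$ and $f/u_n$ lie in $D$, and $v_n(f)\ge v_n(u_n)>0$ for every $n$.
This contradicts (c).
\end{proof}

\end{document}
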